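\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Two-coloured cliques and the Diwan--Mubayi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diwan and Mubayi conjectured in 2006 that if a red graph and a blue graph on the same $n$ vertices each have more than $(1-\frac1k)\frac{n^2}{2}$ edges, and $k+1\notin\{4,6,8\}$, then together they contain every red--blue colouring of $K_{k+1}$. We prove this for all sufficiently large $k$ and every $n$. When both colours are frequent in the clique, we compare the number of triangles of missing edges with the number of paths of length two, and deduce the structure of a counterexample. When one colour is rare, we use symmetrization.
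\end{abstract}

\maketitle

\section{Introduction}

Let $G_1$ and $G_2$ be graphs on a common set $V$ of $n$ vertices. We call colour $1$ \emph{red} and colour $2$ \emph{blue}; a pair of vertices may have both colours, one, or none. A \emph{pattern} is a complete graph $K$ in which every edge has exactly one colour. A \emph{copy} of $K$ is an injection $V(K)\to V$ sending every edge of colour $i$ to an edge of $G_i$. The following is a coloured form of Tur\'an's Theorem.

\begin{conjecture}[Diwan--Mubayi \cite{dm}]\label{conj}
Let $k\ge2$ and $k+1\notin\{4,6,8\}$. If $G_1$ and $G_2$ each have more than $(1-\frac1k)\frac{n^2}{2}$ edges, then they contain a copy of every pattern on $k+1$ vertices.
\end{conjecture}

Diwan and Mubayi settled the patterns on at most five vertices, and those containing a monochromatic $K_k$. Their companion question on triangles with three colours was answered by Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal \cite{adgms}; there the bound of Tur\'an's Theorem does not suffice. For related problems see \cite{dmm,fmr,kssv} and the survey \cite{sww}. We know of no $k\ge5$ for which Conjecture \ref{conj} has been proved.

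Taking both graphs to be the same Tur\'an graph shows that the bound cannot be lowered. Some values of $k$ must indeed be excluded. Split $V$ into two halves, and let $G_i$ consist of all pairs not contained in the $i$th half. Both graphs have density about $\frac34>\frac23$. However, every pattern that they contain splits into a red clique and a blue clique, and the $K_4$ whose red edges form a perfect matching does not.

We prove that there are no exceptions among large cliques.

\begin{theorem}\label{main}
There exists $k_0$ such that Conjecture \ref{conj} holds for all $k\ge k_0$ and all $n$.
\end{theorem}

We do not compute $k_0$, so finitely many values of $k$ remain open.

The central step resembles an argument of Aharoni, DeVos and Holzman \cite{adh}. They bound the number of non-rainbow triangles from above by charging each to two edges of its majority colour. They compare this with Goodman's lower bound \cite{go}, which comes from summing $|N(x)\cup N(y)|$ over the edges, and near equality gives a structure that can be cleaned up to an exact result. We count triangles of \emph{missing} edges. Since $K$ has no copy, the unions of neighbourhoods in an auxiliary conflict graph must be small. This forces the triangles to be as numerous as the majority colour allows.

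Section \ref{sec:obs} collects some tools, and Section \ref{sec:rare} treats patterns in which one colour is rare. The triangle count is in Section \ref{sec:tri}, and the proof is completed in Section \ref{sec:proof}.

\section{Two observations}\label{sec:obs}

Throughout, $G_1,G_2$ satisfy the hypothesis of Conjecture \ref{conj}, $k$ is large, and $K$ is a pattern on $k+1$ vertices, which we call \emph{roles}. Let $M_i(x)$ be the set of vertices not adjacent to $x$ in $G_i$, including $x$ itself, and let $M(x)=M_1(x)\cup M_2(x)$. The hypothesis says that $|M_i(x)|$ has average less than $n/k$. A pair having both colours is \emph{double}.

Given a measure $\nu$ on a finite set and a symmetric \emph{cost} function $c$ on its pairs, write $c(x,B)=\sum_{y\in B}c(x,y)\nu(y)$ and $c(A,B)=\sum_{x\in A}c(x,B)\nu(x)$. The first observation combines arguments of Motzkin and Straus \cite{ms} and of Lov\'asz \cite{lo}.

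\begin{lemma}\label{exchange}
Let $c:U\times U\to\{0,\frac12,1\}$ be symmetric with $c(x,x)=1$, and let $m\ge0$ be an integer. Suppose that $m\,c(U,U)<\nu(U)^2$, as is the case if $2\nu(U)-c(U,U)>m$. Then $U$ contains $m+1$ distinct points among which the pairs of positive cost form a matching and all have cost $\frac12$.
\end{lemma}

\begin{proof}
Assume $m\ge1$, and replace $\nu$ by a probability measure minimizing $c(U,U)$. Every $x$ in its support has $c(x,U)=c(U,U)<1/m$. Choose $m+1$ points of the support, with repetitions allowed, minimizing the sum of their pairwise costs. Replacing any one of them by a random point shows that its total cost to the others is less than $1$.
\end{proof}

Fix $\eta=10^{-12}$, and call $K$ \emph{balanced} if it has at least $\eta k^2$ edges of each colour. An \emph{$\ell$-spider} is a red--blue coloured tree consisting of a centre and legs of length at most two, in which every edge not incident with the centre has colour $\ell$.

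\begin{lemma}\label{spiders}
Let $K$ be balanced.
\begin{enumerate}
\item At least $\eta k$ roles have degree at least $\eta k/4$ in both colours.
\item For every $m\le\eta k/20$ there is a colour $\ell$ such that $K$ contains every disjoint union of $\ell$-spiders with at most $m$ vertices in total.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d\le k/2$ let $Z_i(d)$ be the set of roles of degree less than $d$ in colour $i$. The two sets are disjoint, and counting the edges between them gives $|Z_1||Z_2|\le d(|Z_1|+|Z_2|)$. So one of them has size at most $2d$. For $d=\eta k/4$, summing degrees shows that each $Z_i$ omits at least $3\eta k/2$ roles. This proves (1).

For (2), choose $\ell$ with $|Z_\ell(m)|\le2m$. Greedily place the centres at roles given by (1), then their neighbours outside $Z_\ell(m)$, and then the remaining vertices.
\end{proof}

We shall also use a theorem on independent transversals. In a multipartite graph with nonempty parts $P_1,P_2,\dots$, call the numbers $|N(v)\cap P_j|/|P_j|$ the \emph{local degrees} of $v$, and call their sum its \emph{relative degree}.

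\begin{theorem}[Glock--Sudakov \cite{gs}, Kang--Kelly \cite{kk}]\label{it}
For every $\varepsilon>0$ there is $\gamma>0$ with the following property. If all local degrees are at most $\gamma$, and the average relative degree in each part is at most $1-\varepsilon$, then some independent set meets every part.
\end{theorem}

The cited results give this for parts of equal size. The general case follows by cloning the vertices of each part equally often.

\section{A rare colour}\label{sec:rare}

\begin{proposition}\label{rare}
If $K$ has fewer than $\eta k^2$ blue edges, then there is a copy of $K$.
\end{proposition}

For a probability measure $\pi$ with support $W\subseteq V$, put $r(x)=\pi(M_1(x))$ and $b(x)=\pi(M_2(x))$. Call $W$ an \emph{$(s,t)$-host} if
\[ s\,b(x)+t\,r(x)<1\qquad\text{for all }x\in W, \]
and $W$ is partitioned into \emph{classes} so that pairs in different classes are red (and possibly blue), while pairs inside a class are blue and not red. Thus $r(x)$ is the measure of the class of $x$, and there are more than $t$ classes. If $\emptyset\ne W'\subseteq W$ and $s'b+t'r<\pi(W')$ on $W'$, then normalizing $\pi$ makes $W'$ an $(s',t')$-host.

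Hosts are obtained by symmetrization; compare the similar reductions of Marchant and Thomason \cite{mt}.

\begin{lemma}\label{host}
If $s+t=k$ and $t\ge4s\ge0$, then there is an $(s,t)$-host on which $sb+tr$ is constant.
\end{lemma}

\begin{proof}
Choose $\pi$ minimizing the quadratic form $\sum_x\pi(x)(sb(x)+tr(x))$, and subject to this with minimal support. The uniform measure shows that the minimum is less than $1$, and $sb+tr$ equals this minimum on the support. The form is positive on every nonzero vector on the support whose entries sum to $0$, since otherwise we could move along that vector until a weight vanishes.

The vector $(1,-1)$ shows that every pair in the support has a colour. If $x,y,z$ are distinct, $xz$ is red, and $xy,yz$ are not, then the vector $(1,-2,1)$ gives a value of at most $6k-8t+2s\le0$. Hence not being red is an equivalence relation.
\end{proof}

For a pattern $J$ let $\chi(J)$ be the chromatic number of its red graph, that is, the least number of blue cliques partitioning $J$. Put $\sigma(J)=|J|-\chi(J)$. We need the following classical result, in which \emph{critical} means that deleting any vertex lowers the chromatic number.

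\begin{theorem}[Gallai \cite{ga}]\label{gallai}
A critical graph with chromatic number $\chi$ and connected complement has at least $2\chi-1$ vertices.
\end{theorem}

\begin{lemma}\label{anycopy}
If $s=\sigma(J)$ and $t\ge3|J|$, then every $(s,t)$-host contains a copy of $J$.
\end{lemma}

\begin{proof}
Use induction on $|J|$. If $s=0$ then $J$ is red, and any $|J|$ classes will do. So let $s\ge1$. If $\chi(J-v)=\chi(J)$ for some $v$, place $v$ at a vertex $x$ minimizing $b+r$. Deleting $M(x)$ leaves an $(s-1,t-1)$-host, which contains $J-v$.

We may therefore assume that the red graph is critical. Let $J_1,J_2,\dots$ be the patterns induced on the nontrivial components of the blue graph, and write $\chi_i=\chi(J_i)$ and $s_i=\sigma(J_i)\ge1$. Then $\sum s_i=s$, and the red graph of each $J_i$ is critical. By Theorem \ref{gallai}, $|J_i|\ge2\chi_i-1$, or equivalently $|J_i|\le2s_i+1$. Since the red graph of $J_i$ has minimum degree at least $\chi_i-1$, it has a matching of size $\chi_i-1$.

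We place the $J_i$ in turn, using a new class for each vertex. When we reach $J_i$, the union $U$ of the unused classes satisfies
\begin{equation}\label{room}
\pi(U)\ge1-\sum_{h<i}\frac{3s_h}{t}\ge\frac{s_i}{s}>s_i\bigl(b(x)+2r(x)\bigr)\qquad\text{for all }x.
\end{equation}
Give cost $1$ to pairs within a class, cost $\frac12$ to other non-blue pairs, and cost $0$ to the rest. By \eqref{room} and Lemma \ref{exchange} there is a set $X\subseteq U$ of $|J_i|$ vertices in distinct classes whose non-blue pairs form a matching. Choose $X$ with this matching as small as possible.

Suppose that the matching has at least $\chi_i$ edges. Put $w_x=\frac12$ for matched $x\in X$ and $w_x=1$ for the others. Then $\sum w_x\le s_i$, so $\sum_{x\in X}(w_xb(x)+r(x))<\pi(U)$. By averaging, some $y\in U$ lies in a class not meeting $X$ and is blue to all of $X$, except possibly to one matched vertex. Replacing that vertex (or, if there is none, any matched vertex) by $y$ gives a smaller matching, a contradiction.

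So the matching has at most $\chi_i-1$ edges, and we identify it with a red matching in $J_i$. All other pairs in $X$ are double. Finally, the vertices of $J$ with no blue edge go to unused classes.
\end{proof}

When there are few classes, the copy must be economical with them.

\begin{lemma}\label{fewclasses}
Let $s=\sigma(J)$, $|J|\le3s$ and $t\ge36s$. An $(s,t)$-host with $t+j$ classes, where $1\le j\le s$, contains a copy of $J$ meeting at most $\chi(J)+j-1$ classes.
\end{lemma}

\begin{proof}
Put $m=\lfloor s/j\rfloor$ and $u=s+1-mj$. Partition $J$ into $\chi(J)$ blue cliques. As long as some clique has more than $m$ vertices left, cut a \emph{group} from it, of size $m+1$ on the first $u$ occasions and of size $m$ afterwards. Each nonempty remainder is also a group.

Let $f$ be the number of groups that are not last in their clique. Then $s$ is the sum of their sizes plus the sum of $|S|-1$ over the last groups $S$. If no cut of size $m$ was made, then $(m+1)f\le s$. Otherwise $mf+u\le s$. In both cases $f<j$, so there are at most $\chi(J)+j-1$ groups.

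We place the groups in separate classes, in order of decreasing size. A vertex is \emph{free} if it lies in no $M(x)$ with $x$ already used. Let $r_i$ be the measure of the $i$th class and let $b_i=(1-tr_i)/s$. Then $\sum b_i=j/s$, and $\pi(x)\le b(x)<b_i$ for $x$ in the $i$th class. We maintain that each group reduces the free measure by at most $3/t$.

Let the $a$th group have size $g$, and put $z=\max\{g-1,\frac12\}$. We claim that
\begin{equation}\label{groups}
1-\frac{zj}{s}\ge\frac{3(a-1)}{t}.
\end{equation}
If $g=m+1$, this follows from $a-1\le s-mj$. If $m/2+1<g\le m$, the left side is at least $j/s$, while $a\le6s/m\le12j$. In the remaining case the left side is at least $\frac12$, while $a\le3s$. This proves \eqref{groups}.

By \eqref{groups}, some unused class $i$ has free measure at least $zb_i$. It has more than $z$ free vertices, hence at least $g$, and we place the group on them. The free measure drops by at most $r_i+gb_i\le3r_i\le3/t$. All pairs between different groups are double, so we obtain a copy of $J$.
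\end{proof}

\begin{proof}[Proof of Proposition \ref{rare}]
Let $B$ be the blue graph of $K$ and let $\nu$ be its matching number.

\smallskip
\noindent\emph{Case 1: $\nu\le k/200$.} We begin with a crown decomposition, as in \cite{cfj}. Choose a maximal set $A$ of roles that can be matched in $B$ to isolated vertices of $B-A$, which we call \emph{partners}. Let $J$ be the pattern on the non-isolated vertices of $B-A$, and let $\nu'$ be its blue matching number.

We have $|J|\le3\nu'\le3\sigma(J)$. Indeed, otherwise the vertices missed by a maximum blue matching of $J$ form an independent set of size greater than $\nu'$. A minimal subset violating Hall's condition has a nonempty neighbourhood in $J$ that can be matched into it, and this neighbourhood could be added to $A$.

Put $a=|A|$, $s=a+\sigma(J)\le3\nu$ and $t=k-s$, and apply Lemma \ref{host}. Place $A$ at $x_1,\dots,x_a$, where $x_i$ minimizes $b$ outside $\bigcup_{h<i}M(x_h)$. Since $sb+tr$ is constant and $s\le t$, it also minimizes $b+r$ there. The first $i$ choices therefore remove measure at most $i(b(x_i)+r(x_i))<1$, so the process leaves a nonempty set $W'$.

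If the class of $x_i$ contains a vertex outside $\bigcup_{h\le a}M_2(x_h)$, place the corresponding partner there. This vertex is blue to $x_i$, double to the other $x_h$, and red to all other classes. Suppose that $a'$ partners are placed in this way. The classes of the other $x_i$ are covered by the sets $M_2(x_h)$, so
\[ 1-\pi(W')\le a\,b(y)+a'r(y)\qquad\text{for all }y\in W'. \]
Hence $W'$ is an $(s',t')$-host, where $s'=\sigma(J)$ and $t'=t-a'\ge36s'$.

It remains to place $J$, together with $t'+1-\chi(J)$ roles whose edges to the other unplaced roles are all red. Place $J$ by Lemma \ref{anycopy} if $W'$ has more than $s'+t'$ classes, and by Lemma \ref{fewclasses} otherwise. In both cases an unused class remains for each of the other roles.

\smallskip
\noindent\emph{Case 2: $\nu>k/200$.} Apply Lemma \ref{host} with $s=\lfloor k/1000\rfloor$, and put $q=s/k$. Write $\beta=r-\pi$ and $\rho=b-\pi$, so that $k\pi+t\beta+s\rho<1$ at every vertex.

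Let $H$ be the set of roles of blue degree greater than $10^{-8}k$. Then $h=|H|\le2\cdot10^{-4}k$. Place $H$ at $x_1,\dots,x_h$, where $x_i$ minimizes $\beta+\rho$ outside $\bigcup_{j<i}M(x_j)$. As $\beta+\rho<1/s$, a nonempty set $W'$ remains, and $\pi(W')\ge1-h/k-h(\beta(y)+\rho(y))$ for all $y\in W'$. With $k'=k-h$ we have $h/k'\le q/2$, and hence
\begin{equation}\label{afterhubs}
k'\Bigl(\pi(y)+(1-2q)\beta(y)+\tfrac q2\rho(y)\Bigr)<\pi(W')\qquad\text{for all }y\in W'.
\end{equation}

Call $X\subseteq W'$ \emph{admissible} if it meets every class at most twice, and at most $2s$ classes exactly twice. Put $D=4/q\le5000$. We claim that an admissible $X$ with $|X|\le k'$ has an admissible extension by a vertex forming fewer than $D$ non-blue pairs with $X$.

Outside $X$, the vertices forming at least $D$ such pairs have measure at most $\sum_{x\in X}\rho(x)/D$. If fewer than $2s$ classes are met twice, we must also avoid $X$ and these classes. They have measure at most $\sum_{x\in X}(\pi(x)+\beta(x)/2)$, so \eqref{afterhubs} proves the claim. Otherwise we must avoid all classes meeting $X$, of which there are at most $k'-2s\le(1-2q)k'$. By \eqref{afterhubs} each of them, together with its terms $\rho(x)/D$, contributes less than $\pi(W')/((1-2q)k')$. Again the claim follows.

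Choose an admissible $X$ of size $k'+1$ whose graph $F$ of non-blue pairs has as few edges as possible. By the claim, $F$ has maximum degree less than $D$. We need a bijection $\phi:X\to V(K)\setminus H$ sending the pairs inside classes to blue edges, and the edges of $F$ to red edges.

First send the at most $2s$ pairs inside classes to edges of a matching of size at least $k/250$ in $B-H$. This can be done greedily with no edge of $F$ becoming blue, since at each step at most $2s+2D\cdot10^{-8}k$ choices are excluded. Then extend $\phi$ to a bijection with as few blue edges in $\phi(F)$ as possible, and use the switching argument of Sauer and Spencer \cite{ss}. An offending edge of $F$ has an end $x$ that is alone in its class. All but $2D\cdot10^{-8}k+D+1$ vertices $y$ are distinct from and nonadjacent to $x$ in $F$, and are such that $\phi(y)$ is red to $\phi(N_F(x))$ and $\phi(x)$ has no blue edge to $\phi(N_F(y))$. One such $y$ is alone in its class, and exchanging $\phi(x)$ with $\phi(y)$ improves $\phi$. So no offending edge exists.
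\end{proof}

\section{Counting triangles}\label{sec:tri}

Suppose that Theorem \ref{main} fails. By Proposition \ref{rare} and the symmetry between the colours, there is a sequence of counterexamples with $k\to\infty$ and $K$ balanced. Asymptotic notation refers to this sequence, and we pass to subsequences freely.

Let $\mu$ be the uniform measure on $V$ of total mass $k$, and let $d_i(x)=\mu(M_i(x))$. Writing $\E$ for the average over $x\in V$, we have $\E d_i<1$. An \emph{$M_i$-pair} is a pair $(x,y)$ with $y\in M_i(x)$. Sets of pairs and triples are measured by powers of $\mu$. For colours $i,j,l$, write $ij\to l$ if
\[ \E\int_{M_i(x)}\min\bigl\{1,\mu(M_j(y)\setminus M_l(x))\bigr\}\,d\mu(y)=o(1). \]

This is a statement about triangles. Suppose that $d_1,d_2$ are bounded on a set $V_0$, and that $\int_{V\setminus V_0}(1+d_1+d_2)\,d\mu=o(k)$. Let $T_{ijl}$ be the measure of the triples $(x,y,v)\in V_0^3$ in which $xy$, $yv$ and $xv$ are an $M_i$-, an $M_j$- and an $M_l$-pair. Charging each triangle to its two sides at $y$ gives
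\begin{equation}\label{cherry}
T_{ijl}\le\int_{V_0}d_id_j\,d\mu,
\end{equation}
and $ij\to l$ says exactly that equality holds up to $o(k)$. Note that $T_{ijl}$ does not depend on the order of its indices. We show that \eqref{cherry} is tight for a two-coloured triangle charged to its majority colour.

\begin{lemma}\label{tight}
We have $\E|d_i-1|=o(1)$ for $i=1,2$. After exchanging the colours if necessary, $22\to1$.
\end{lemma}

\begin{proof}
Discard the vertices with $d_1+d_2>k^{1/10}$, which form an $o(1)$ fraction, and rescale $\mu$ to mass $k$. Now $\E d_i\le1+o(1)$. It suffices to prove the lemma for what remains: since the original averages are below $1$, the $M_i$-pairs at discarded vertices will then have measure $o(k)$.

If the edge $wu$ of $K$ has colour $i$, write $M_{wu}=M_i$ and $d_{wu}=d_i$. Let $\avg_u$ denote the average over the $k$ roles $u\ne w$, and put
\[ d_w=\avg_u d_{wu},\qquad e_{wu}(x,y)=\frac1k\sum_{z\ne w,u}\mu\bigl(M_{uz}(y)\setminus M_{wz}(x)\bigr). \]
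In the \emph{conflict graph} on $V(K)\times V$, the vertices $(w,x)$ and $(u,y)$ with $u\ne w$ are adjacent if $y\in M_{wu}(x)$. The relative degree of $(w,x)$ is $d_w(x)$. Up to $o(1)$, the union of the neighbourhoods of $(w,x)$ and $(u,y)$ has relative size $d_w(x)+e_{wu}(x,y)$.

We perform one round of the random procedure of \cite{ls,rs}. Fix a small $\alpha>0$. Independently, each role $z$ becomes \emph{active} with probability $\alpha$, and then picks a uniformly random vertex $x_z$. Let $L_w$ be the set of vertices lying in no $M_{wz}(x_z)$ with $z\ne w$ active. An active role $w$ is placed at $x_w$ if $x_w\in L_w$, and otherwise it \emph{fails}. Since $K$ has no copy, the parts $\{w\}\times L_w$ of the unplaced roles have no independent transversal.

Put $S_w=\E e^{-\alpha d_w}$, so that $1\ge S_w\ge e^{-\alpha}-o(1)$ by convexity. The expectation of $|L_w|/|V|$ is $S_w+o(1)$. Given $w$, define
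\begin{gather*}
A_u=\frac{\E\,d_{wu}e^{-\alpha d_w}}{S_w},\qquad \gamma_u=1-\frac{1-\alpha}{S_u},\\
B_u=\frac1{S_w}\,\E\Bigl[e^{-\alpha d_w(x)}\int_{M_{wu}(x)}\bigl(1-e^{-\alpha e_{wu}(x,y)}\bigr)\,d\mu(y)\Bigr].
\end{gather*}
Then $0\le B_u\le A_u\le1+2\alpha$ and $0\le\gamma_u\le\alpha$. Let $Y_w$ be the sum, over inactive $u\ne w$, of the number of conflicts between $L_w$ and $L_u$ divided by $S_wS_u|V|^2$. A conflict survives only if no active role picks a vertex in the union of the two neighbourhoods. So $Y_w$ has expectation at most $\avg_u(1-\gamma_u)(A_u-B_u)+o(1)$.

Changing the choice of one role changes $|L_w|/|V|$ by $O(k^{-0.9})$ and $Y_w$ by $O(k^{-0.8})$. By the bounded differences inequality \cite{mc}, each of these variables deviates from its mean by more than $k^{-0.1}$ with probability $\exp(-\Omega(k^{0.4}))$. By Markov's inequality, with probability at least $\frac13$ no more than $2\alpha^2k$ roles fail. Fix an outcome with that few failures and no such deviation.

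Each failed role adds $O(1/k)$ to the average relative degree of a part, and all local degrees are $o(1)$. Theorem \ref{it}, with $\varepsilon=\alpha^2$, therefore gives a role $w$ with
\begin{equation}\label{nogain}
\avg_u\,(1-\gamma_u)(A_u-B_u)\ge1-O(\alpha^2).
\end{equation}
On the other hand,
\[ \avg_uA_u=1+\frac{\E(d_w-1)e^{-\alpha d_w}}{S_w}\le1+o(1)-\E(d_w-1)(e^{-\alpha}-e^{-\alpha d_w}). \]
The last integrand is nonnegative. Comparing with \eqref{nogain}, we obtain $\avg_uA_u\ge1-O(\alpha^2)$ and
\begin{equation}\label{three}
\E(d_w-1)(e^{-\alpha}-e^{-\alpha d_w})+\avg_uB_u+\avg_u\gamma_uA_u=O(\alpha^2).
\end{equation}
Also $\avg_u\gamma_u\le\avg_u\gamma_uA_u+\alpha\avg_u(1+2\alpha-A_u)=O(\alpha^2)$.

Now let $\alpha\to0$ sufficiently slowly. We draw three conclusions.

\begin{enumerate}
\item[(a)] \emph{$\E|d_w-1|=o(1)$.}

Indeed, the first integrand in \eqref{three} is at least a constant times $\alpha\min\{|d_w-1|,(d_w-1)^2\}$.

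\item[(b)] \emph{If there are $\Omega(k^2)$ pairs $(u,z)$ for which $wu,uz,wz$ have colours $i,j,l$, then $ij\to l$.}

By (a), the $x$ with $d_w(x)>2$ contribute $o(1)$ to $\E d_w$. So the bound on $\avg_uB_u$ gives $\avg_u\E\int_{M_{wu}(x)}\min\{1,e_{wu}\}\,d\mu=o(1)$. Now use the concavity of $\min\{1,\cdot\}$.

\item[(c)] \emph{$\E d_i=1-o(1)$, and any $o(1)$ fraction of $V$ contributes $o(1)$ to $\E d_i$.}

By Lemma \ref{spiders}(1), some role $u$ has $\gamma_u=O(\alpha^2)$ and degree at least $\eta k/4$ in both colours. Then $S_u\le1-\alpha+O(\alpha^2)$, that is,
\[ \E(e^{-\alpha d_u}-1+\alpha d_u)+\alpha(1-\E d_u)\le O(\alpha^2). \]
Hence $\E d_u\ge1-O(\alpha)$ and $\E\min\{d_u^2,d_u/\alpha\}=O(1)$. The latter shows that, for every $L$, the vertices with $d_u>L$ contribute $O(1/L+\alpha)$ to $\E d_u$. Both assertions follow.
\end{enumerate}

Write $d_w=p_1d_1+p_2d_2$, where $p_ik$ is the degree of $w$ in colour $i$.

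Suppose first that one $p_i$, say $p_2$, tends to $0$. Then $\E|d_1-1|=o(1)$ by (a), so each end of a random $M_1$-pair is asymptotically uniform. As $K$ is balanced, (b) gives $12\to1$. Thus $d_2(y)\le d_1(x)+o(1)$ for almost all $M_1$-pairs $(x,y)$, and so $d_2\le1+o(1)$ at almost all vertices. By (c), $\E|d_2-1|=o(1)$. With $V_0=\{d_1,d_2\le2\}$ we get $T_{112}=T_{121}=k-o(k)$, and hence $11\to2$.

Otherwise, both $p_i$ are bounded away from $0$. We may assume that colour $2$ has at least half of the edges between the red and the blue neighbourhoods of $w$. Then (b) gives $22\to1$ and $12\to2$. Take $V_0=\{d_w\le2\}$. Since $T_{221}=T_{122}$,
\[ \int_{V_0}d_2(d_2-d_1)\,d\mu=o(k). \]
As $p_1(d_2-d_1)=d_2-d_w$, it follows from (a) and (c) that $\int_{V_0}d_2^2\,d\mu$ and $\int_{V_0}d_2\,d\mu$ are both $k+o(k)$. So $\E|d_2-1|=o(1)$, and (a) gives the same for $d_1$.
\end{proof}

Call $Q\subseteq V$ an \emph{$\varepsilon$-cell} of \emph{order} $n_Q\in\{1,2\}$ if $|\mu(Q)-n_Q|\le\varepsilon$, and every $x\in Q$ satisfies
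\[ \mu(M(x)\setminus Q)\le\varepsilon\qquad\text{and}\qquad|\mu(M_i(x)\cap Q)-1|\le\varepsilon\quad(i=1,2). \]
A cell of order $1$ resembles a class of the Tur\'an graph. In a cell of order $2$, each colour is present on about half of the pairs.

\begin{lemma}\label{cells}
For some $\varepsilon=o(1)$ there are disjoint $\varepsilon$-cells of total measure at least $(1-\varepsilon)k$.
\end{lemma}

\begin{proof}
Write $A\approx B$ if $\mu(A\triangle B)=o(1)$, with a uniform bound tending to $0$ sufficiently slowly. By Lemma \ref{tight}, all $M_2$-pairs $(x,y)$ outside a set of measure $o(k)$ satisfy
\begin{equation}\label{swap}
M_1(x)\approx M_2(y)\quad\text{and}\quad M_2(x)\approx M_1(y).
\end{equation}
Take $V_0=\{d_1,d_2\le2\}$. The triangles counted by $T_{221}$ whose two $M_2$-sides satisfy \eqref{swap} have measure $k-o(k)$. Those on a given $M_1$-pair $(x,y)$ have measure at most $d_2(x)$, and the $M_1$-pairs have measure less than $k$. So almost every $M_1$-pair $(x,y)$ lies in such a triangle, and therefore satisfies
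\begin{equation}\label{same}
M_1(x)\approx M_1(y)\quad\text{and}\quad M_2(x)\approx M_2(y).
\end{equation}

Let $Q(x)$ be the set of $y\in M(x)$ that satisfy \eqref{swap} if $y\in M_2(x)$, and \eqref{same} if $y\in M_1(x)$. Almost every $x$ is \emph{good}, meaning that $Q(x)\approx M(x)$ and $d_1(x),d_2(x)=1+o(1)$. Let $x$ be good. If $Q(x)$ meets $M_1(x)\cap M_2(x)$, then \eqref{swap} and \eqref{same} give $M_1(x)\approx M_2(x)$. Otherwise $M_1(x)\cap M_2(x)\approx\emptyset$. Accordingly, $Q(x)$ is an $o(1)$-cell of order $1$ or $2$.

Take a maximal disjoint family of these cells. If $x$ is good and uncovered, then $Q(x)$ meets a cell $Q$ of the family, and so $M(x)\approx Q$. The $M_i$-pairs leaving cells of the family have total measure $o(k)$. Hence such vertices $x$ have measure $o(k)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

A cell $Q$ can accommodate any $n_Q$ roles, so Lemma \ref{cells} provides room for $k-o(k)$ roles. To reach $k+1$ we must use the hypothesis without any loss. Write $\varepsilon=\delta^4$, where we may assume that $\delta^2k\ge1$. Let $\ell$ be the colour given by Lemma \ref{spiders}(2) for $m=\sqrt\delta\,k$.

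We build a set $X$ of chosen vertices, maintaining a set $W$ of available vertices and a cost function $c$ on $W$. Some vertices of $W$ will be \emph{marked}. Put $h(x)=\frac23$ if $x$ is marked and $h(x)=1$ otherwise. For $U\subseteq W$ define, using the measure $\mu$,
\[ \Phi(U)=2\int_Uh\,d\mu-c(U,U). \]

Initially $X=\emptyset$, $W=V$, nothing is marked, and $c(x,y)$ is half the number of colours $i$ with $y\in M_i(x)$. Since $\E d_i<1$, we have $\Phi(V)>k$. Deleting a vertex $x$ with $c(x,W)>2$ increases $\Phi(W)$ by $\mu(x)(2c(x,W)-2-\mu(x))>0$. Delete such vertices one at a time until none is left. No vertex of a cell is deleted, and for every remaining $x$ the set $M(x)$ meets the cells in total measure at most $4$. From now on we maintain
\begin{equation}\label{invariant}
|X|+\Phi(W)>k.
\end{equation}

\medskip
\noindent\emph{Claim.} If $U\subseteq W$ and $\Phi(U)>j$ for an integer $j\ge0$, then $U$ contains $j+1$ vertices among which the pairs of positive cost form a matching, each such pair having cost $\frac12$ and an unmarked end.

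\smallskip
\noindent\emph{Proof.} Raise to $1$ all positive costs between marked vertices, and use the measure $h\mu$. Since $(\frac23)^2<\frac12$, this does not increase $c(U,U)$. Now apply Lemma \ref{exchange}. \hfill$\Box$

\medskip
Vertices added to $X$ by means of the claim are called \emph{special}. For a cell $Q$, let $Q'$ be the set of unmarked vertices in $Q\cap W$. Call $Q$ \emph{intact} if $\mu(Q\setminus Q')\le\delta^2$. Costs at unmarked vertices never change, so an intact cell has $\Phi(Q')=n_Q+O(\delta^2)$, and $Q'$ is contained in
\[ Q^+=\{y\in W: c(y,W\setminus Q')\le\delta\}. \]
A set of \emph{representatives} for $Q$ is a single vertex of $Q'$ if $n_Q=1$, and the two ends of an edge of $G_\ell[Q']$ if $n_Q=2$. A uniformly random such set contains each $x\in Q'$ with probability $(1+O(\delta^2))\mu(x)$.

As long as there is an intact cell $Q$, we process it by one of three moves.

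\begin{enumerate}
\item[(I)] \emph{Suppose that $\Phi(Q^+)\le n_Q$.} Add a random set of representatives to $X$. For $y\in W'=W\setminus Q^+$, let $f(y)$ be the sum of the costs from $y$ to the representatives. Delete from $W$ both $Q^+$ and $D=\{f\ge1\}$. Mark every vertex of $P=\{f=\frac12\}$, and raise all costs within $P$ to $1$.

We have $\Phi(W)\le n_Q+\Phi(W')-2c(Q^+,W')$, and the new value of $\Phi$ is at least
\[ \Phi(W')-2\mu(D)+c(D,W')-\tfrac23\mu(P)-\mu(P)^2. \]
Here $\mu(P)=O(\delta^2)$, and every $y\in D$ has $c(y,W')+c(y,Q^+\setminus Q')>\delta$. So $|X|+\Phi(W)$ increases by at least
\[ 2c(Q',W')-(2-\delta)\int_{W'}f\,d\mu. \]
The integral has expectation $(1+O(\delta^2))c(Q',W')$. We may therefore choose the representatives so that $|X|+\Phi(W)$ does not decrease.

\item[(II)] \emph{Suppose that $\Phi(Q^+)>n_Q$ and $|X|+\Phi(W)<k+1$.} Add to $X$ the $n_Q+1$ special vertices of $Q^+$ given by the claim. Delete $Q'$ and all vertices having positive cost to one of them. The measure deleted outside $Q'$ is at most $6\delta$, so $\Phi(W)$ drops by at most $n_Q+O(\delta)$. Thus $|X|+\Phi(W)$ increases by at least $\frac12$.

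\item[(III)] \emph{Otherwise,} add any set of representatives to $X$. Delete $Q'$ and all vertices having positive cost to a representative. Then $|X|+\Phi(W)$, which was at least $k+1$, decreases by at most $O(\delta^2)$.
\end{enumerate}

Each move preserves \eqref{invariant}. Since move (II) is made only below the level $k+1$, and only move (III) causes a decrease, there are $O(\delta^2k)$ moves of type (II).

Few cells cease to be intact without being processed. An unmarked available vertex of another intact cell is never in $Q^+$. So moves (I) and (III) each mark or delete measure at most $2\delta^4$ among such vertices, and move (II) at most $6\delta$. The total is $O(\delta^3k)$, which spoils only $O(\delta k)$ cells. Consequently $|X|\ge k-O(\delta k)$ when the process stops. If $|X|\le k$, use \eqref{invariant} and the claim to add $k+1-|X|$ further special vertices from $W$.

Now $|X|\ge k+1$, and $X$ has $O(\delta k)$ special vertices. Form a graph on $X$ whose edges are the pairs that are not double, together with the pairs of representatives of the same cell. Give the latter edges colour $\ell$. Every other edge has exactly one colour, and is of one of two kinds:
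\begin{itemize}
\item an edge of a matching on the special vertices, with at least one unmarked end;
\item an edge from a marked special vertex to a representative that caused it to be marked.
\end{itemize}
The representatives of a cell meet at most one edge of the second kind, because vertices marked in the same move have cost $1$ to each other. Hence every component is an $\ell$-spider, centred at its marked vertex if it has one.

We keep only a small part of $X$. Start with the set $X_0$ of special vertices. While some cell $Q$ has representatives outside $X_0$ and satisfies $\mu(Q\cap\bigcup_{x\in X_0}M(x))>\frac1{10}$, add its representatives to $X_0$. If this happens $g$ times, then
\[ g/10\le4\cdot O(\delta k)+2\varepsilon g. \]
So $|X_0|=O(\delta k)$. By Lemma \ref{spiders}(2), we can assign distinct roles to the vertices of $X_0$ so that all their pairs have the required colours.

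The cells with representatives outside $X_0$ have orders summing to at least $k+1-|X_0|$. Distribute the remaining roles among them, giving at most $n_Q$ roles to $Q$. A \emph{placement} in $Q$ maps its roles into $Q\setminus\bigcup_{x\in X_0}M(x)$, with the required colour between them if there are two. By the definitions of a cell and of $X_0$, at least a third of all maps from these roles to $Q$ are placements.

Finally, form a multipartite graph with one part for each cell that received a role, consisting of its placements. Join placements in different cells if some pair of vertices, one from each, is not double. A placement has at most two vertices $x$, each with $\mu(M(x)\setminus Q)\le\varepsilon$, so its relative degree is $O(\varepsilon)$. Theorem \ref{it} gives an independent transversal. Together with $X_0$ it is a copy of $K$, a contradiction. \hfill$\Box$

\end{document}
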